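\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weak-local derivations via one polynomial identity]{Weak-local derivations on C$^*$-algebras via one polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Essaleh, Peralta and Ram\'irez that weak-local derivations on C$^*$-algebras are derivations. In an irreducible representation, the Leibniz rule turns out to be a single coefficient of a polynomial in $z$ and $\overline z$ which vanishes by hypothesis. The proof rests on Kadison's transitivity theorem for two vectors, and it needs the hypothesis only at pure states. It involves no automatic continuity, second duals, Jordan derivations or reduction to matrix algebras. The theorems on weak$^*$-local and extreme-weak$^*$-local derivations on von Neumann algebras follow from the same identity.
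\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction and preliminaries}

Let $A$ be a C$^*$-algebra. A linear map $D:A\to A$ is a \emph{derivation} if
$$D(ab)=D(a)b+aD(b)\qquad (a,b\in A).$$
A linear map which agrees at each point with some derivation is a \emph{local derivation}. Such maps were shown to be derivations in increasing generality:
\begin{enumerate}[$\checkmark$]
\item for bounded maps from a von Neumann algebra into a dual bimodule (R.V. Kadison, 1990 \cite{Kad90});
\item for bounded maps from a C$^*$-algebra into itself (V. Shul'man, 1994 \cite{Shu});
\item for all linear maps from a C$^*$-algebra into a Banach bimodule (B.E. Johnson, 2001 \cite{John01}).
\end{enumerate}

A. Ben Ali Essaleh, A.M. Peralta and M.I. Ram\'irez \cite{EPR} asked for agreement only after a state has been applied.

\begin{definition}\label{def}
Let $\Sigma$ be a set of states of $A$. A linear map $T:A\to A$, not assumed continuous, is a \emph{$\Sigma$-local derivation} if each pair $(a,\phi)\in A\times\Sigma$ admits a derivation $D$ on $A$ with $\phi T(a)=\phi D(a)$. When $\Sigma$ consists of all states, $T$ is a \emph{weak-local derivation}. When $A$ is a von Neumann algebra and $\Sigma$ consists of the normal states {\rm(}respectively, the pure normal states{\rm)}, $T$ is a \emph{weak$^*$-local} {\rm(}respectively, an \emph{extreme-weak$^*$-local}{\rm)} \emph{derivation}.
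\end{definition}

Some later papers require agreement at every functional in $A^*$, or in the predual. That is a stronger hypothesis, so the results below cover it too.\smallskip

The main theorem of \cite{EPR} (Theorem 3.4 there) says that every weak-local derivation on a C$^*$-algebra is a derivation. Its proof obtains the continuity of $T$ from the theory of dissipative maps. It then studies range projections in $A^{**}$, applies a characterization of generalized derivations from \cite{AKP}, and finally shows that $T^{**}(1)=0$. (In the first arXiv version this last step uses the identity $aT(a)a=0$ for $a=a^*$, which fails for inner derivations of $M_2(\mathbb C)$; see also the corrigendum \cite{EPRc}.) The analogue for JB$^*$-triples in \cite{BCP} also goes through continuity and the bidual.\smallskip

The closest work in method is that of Y. Tian and J. Xu \cite[\S 3]{TX} on weak-2-local derivations. These maps need not be linear, but they are tested at pairs of elements and at all functionals. Tian and Xu pass to an irreducible representation and use the self-adjoint form of Kadison's transitivity theorem to lift a matrix algebra linearly into $A$. They settle the matrix case by trace duality and Herstein's theorem on Jordan derivations, and then transfer the Leibniz rule back to $A$. We share their starting point, namely irreducible representations and transitivity, and we replace all the later steps by the comparison of one coefficient. The recent solution of the 2-local problem by W. Huang, J. Li and S. Li \cite{HLL} also works in GNS representations, and it too ends with a theorem on Jordan derivations.\smallskip

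The property of $T$ that we exploit is also classical: $\phi T(x^*x)=0$ whenever $\phi(x^*x)=0$. Its one-sided form, with $\geq 0$ in the conclusion, characterizes the bounded symmetric generators of positive semigroups (D.E. Evans and H. Hanche-Olsen \cite{EHO}). This offers another route to the theorem, in which one proves continuity, applies \cite{EHO} to $\pm T$ for symmetric $T$, and invokes the fact that Jordan derivations are derivations \cite{Bre88}. None of these three steps is needed here.\smallskip

Section \ref{sec:C} contains the proof of the main theorem (Theorem \ref{t main}). In Section \ref{sec:W} we deduce the two von Neumann algebra theorems \cite[Theorems 3.1 and 3.2]{EPR}. No result of \cite{EPR} is used.\smallskip

Inner products are linear in the first variable. Once a representation $\pi:A\to B(H)$ has been fixed, $a\xi$ stands for $\pi(a)\xi$. We rely on two textbook facts about irreducible representations.
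\begin{enumerate}[(F1)]
\item The irreducible representations of $A$ separate its points, and the vector states in such representations are pure \cite[\S 5.1]{Mur}.
\item (Kadison's transitivity theorem \cite{Kad57}, \cite[Theorem 5.2.2]{Mur}.) If $\pi:A\to B(H)$ is irreducible, $\xi,\eta\in H$ are linearly independent, and $\xi',\eta'\in H$ are arbitrary, then some $u\in A$ satisfies $u\xi=\xi'$ and $u\eta=\eta'$.
\end{enumerate}

\section{Weak-local derivations on C$^*$-algebras}\label{sec:C}

\begin{theorem}\label{t main}
Let $A$ be a C$^*$-algebra, and let $\Sigma$ be the set of its pure states. Then every $\Sigma$-local derivation on $A$ is a derivation. In particular, every weak-local derivation on $A$ is a derivation.
\end{theorem}

We begin by observing that, for any derivation $D$ and any representation, $x\xi=0$ implies
\begin{equation}\label{eq der}
\langle D(x^*x)\xi,\xi\rangle=\langle D(x^*)x\xi,\xi\rangle+\langle D(x)\xi,x\xi\rangle=0 .
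\end{equation}
The following proposition is a converse.

\begin{proposition}\label{p key}
Let $\pi:A\to B(H)$ be an irreducible representation of a unital C$^*$-algebra. Let $T:A\to A$ be a linear map such that $T(1)=0$ and
\begin{equation}\label{eq hyp}
\langle T(x^*x)\xi,\xi\rangle=0\quad\hbox{whenever } x\in A,\ \xi\in H \hbox{ and } x\xi=0 .
\end{equation}
Then $\pi\big(T(ab)-T(a)b-aT(b)\big)=0$ for all $a,b\in A$.
\end{proposition}

\begin{proof}
Fix $a\in A$ and $0\neq\xi\in H$, and put $\eta=a\xi$. We claim that
\begin{equation}\label{eq claim}
\langle T(a^*a)\xi,\xi\rangle-\langle T(a^*)\eta,\xi\rangle-\langle T(a)\xi,\eta\rangle=0 .
\end{equation}
If $\eta=\lambda\xi$ for a scalar $\lambda$, this is \eqref{eq hyp} for $x=a-\lambda 1$. Otherwise, (F2) provides $u,v\in A$ with
$$u\xi=0,\quad u\eta=\xi,\qquad v\xi=a\eta,\quad v\eta=0 .$$
For $z\in\mathbb C$, set
$$x_z=u+z1+z^2a+z^3v,\qquad \xi_z=\xi-z\eta .$$
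Then
$$x_z\xi_z=u\xi+z(\xi-u\eta)+z^2(a\xi-\eta)+z^3(v\xi-a\eta)-z^4v\eta=0 ,$$
and so, by \eqref{eq hyp},
\begin{equation}\label{eq poly}
\langle T(x_z^*x_z)\xi_z,\xi_z\rangle=0\qquad(z\in\mathbb C).
\end{equation}

Since $T$ is linear, the left side of \eqref{eq poly} is a polynomial in $z$ and $\overline z$. It vanishes on $\mathbb C$, so all its coefficients are zero. The powers of $z$ come from $x_z$ and the first $\xi_z$, and $z^2$ arises only from the pairs $(a,\xi)$ and $(1,-\eta)$. The powers of $\overline z$ come in the same way from $x_z^*$ and the second $\xi_z$. The coefficient of $z^2\overline z^{\,2}$ is therefore
$$\langle T(a^*a)\xi,\xi\rangle-\langle T(a^*)\eta,\xi\rangle-\langle T(a)\xi,\eta\rangle+\langle T(1)\eta,\eta\rangle ,$$
and \eqref{eq claim} follows because $T(1)=0$.

As $\eta=a\xi$, equation \eqref{eq claim} reads $\langle (T(a^*a)-T(a^*)a-a^*T(a))\xi,\xi\rangle=0$, and $\xi$ is arbitrary. Thus the sesquilinear map
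$$(b,a)\mapsto\pi\big(T(a^*b)-T(a^*)b-a^*T(b)\big)$$
vanishes when $b=a$. By polarization it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t main}]
Let $T$ be a $\Sigma$-local derivation. Adjoin a new unit to $A$, whether or not it already has one, and call the resulting C$^*$-algebra $\widetilde A=A\oplus\mathbb C1$. Extend $T$ and every derivation of $A$ linearly to $\widetilde A$ by sending $1$ to $0$. The extended derivations are derivations of $\widetilde A$.

Let $\pi:A\to B(H)$ be irreducible, and extend it to $\widetilde A$ by $\pi(1)=I$. Suppose that $x\in\widetilde A$, $\|\xi\|=1$ and $x\xi=0$. Write $x^*x=a+\lambda1$ with $a\in A$. The hypothesis, applied to $a$ and the pure state defined by $\xi$, gives a derivation $D$ such that
$$\langle T(x^*x)\xi,\xi\rangle=\langle T(a)\xi,\xi\rangle=\langle D(a)\xi,\xi\rangle=\langle D(x^*x)\xi,\xi\rangle .$$
The last term is zero by \eqref{eq der}. Proposition \ref{p key}, applied to $\widetilde A$, now shows that $\pi(T(ab)-T(a)b-aT(b))=0$ for all $a,b\in A$. By (F1), $T$ is a derivation.
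\end{proof}

Derivations on C$^*$-algebras are bounded by Sakai's theorem \cite{Sak60}. Hence the continuity of weak-local derivations \cite[Theorem 2.1]{EPR} is now a consequence of the main theorem.

\begin{remark}\label{r origin}{\rm
The choice of $x_z$ can be explained as follows. Consider the sesquilinear form $[x\otimes\xi,y\otimes\eta]=\langle T(y^*x)\xi,\eta\rangle$ on the algebraic tensor product $A\otimes H$. This form and the tensor $w=a\otimes\xi-1\otimes a\xi$ are familiar from the theory of conditionally completely positive maps \cite{Ev}, and \eqref{eq claim} says that $[w,w]=0$. Hypothesis \eqref{eq hyp} concerns only elementary tensors $x\otimes\xi$ with $x\xi=0$. The elements $u$ and $v$ serve to exhibit $w$ as a coefficient of a polynomial curve $x_z\otimes\xi_z$ of such tensors.}
\end{remark}

\section{Weak$^*$-local derivations on von Neumann algebras}\label{sec:W}

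\begin{theorem}\label{t vN}
Every weak$^*$-local derivation on a von Neumann algebra is a derivation.
\end{theorem}

The vector states of an irreducible representation need not be normal, so \eqref{eq hyp} requires an argument. The next lemma supplies it. Its proof is a standard gliding hump, of the kind used in \cite[Lemma 2.5]{EPR}.

\begin{lemma}\label{l hump}
Let $T$ be a weak$^*$-local derivation on a von Neumann algebra $M\subseteq B(K)$. Let $a\in M$ be positive, and let $e_t$ be its spectral projection for the interval $[0,t]$. Then $\inf_{t>0}\|e_tT(a)e_t\|=0$.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq corner}
qT(h)q=0\quad\hbox{if $q\in M$ is a projection, $h=h^*\in M$ and $hq=0$.}
\end{equation}
Indeed, $h=(1-q)h$, so every derivation $D$ on $M$ satisfies
$$qD(h)q=qD(1-q)hq+q(1-q)D(h)q=0 .$$
Vector states on $K$ are normal. Hence $\langle T(h)\zeta,\zeta\rangle=0$ for all $\zeta\in qK$, which is \eqref{eq corner}.

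Suppose that $\|e_tT(a)e_t\|>\delta>0$ for all $t>0$. As $s\downarrow0$, the projections $e_0+e_t-e_s$ converge strongly to $e_t$, and the norm is strongly lower semicontinuous. We can therefore choose inductively $t_1>t_2>\cdots>0$, with $t_n\leq 1/n$, such that the projections $q_n=e_0+e_{t_n}-e_{t_{n+1}}$ satisfy $\|q_nT(a)q_n\|>\delta$.

Define $f(t)=nt$ for $t\in(t_{n+1},t_n]$, and $f(t)=0$ outside these intervals. Then $0\leq f\leq1$, so $b=f(a)$ belongs to $M$, and $(b-na)q_n=0$. By \eqref{eq corner},
$$\|T(b)\|\geq\|q_nT(b)q_n\|=n\|q_nT(a)q_n\|>n\delta$$
for every $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t vN}]
Let $T$ be a weak$^*$-local derivation on $M$. Derivations vanish at $1$ and normal states separate points, so $T(1)=0$. Let $\pi:M\to B(H)$ be irreducible, let $x\xi=0$, and put $a=x^*x$. For $t>0$ we have $0\leq t(1-e_t)\leq a$, and hence $e_t\xi=\xi$. Consequently,
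$$|\langle T(a)\xi,\xi\rangle|\leq\|e_tT(a)e_t\|\,\|\xi\|^2\qquad(t>0),$$
and Lemma \ref{l hump} gives \eqref{eq hyp}. Proposition \ref{p key} and (F1) complete the proof.
\end{proof}

For an \emph{atomic} von Neumann algebra, that is, an $\ell_\infty$-sum of algebras $B(H_i)$, the lemma is unnecessary.

\begin{theorem}\label{t atomic}
Every extreme-weak$^*$-local derivation on an atomic von Neumann algebra is a derivation.
\end{theorem}

\begin{proof}
Let $T$ be such a map. The coordinate representations on the spaces $H_i$ are irreducible and separate points, and their vector states are pure and normal. Hence $T(1)=0$, and \eqref{eq der} gives \eqref{eq hyp} in each of them. Apply Proposition \ref{p key}.
\end{proof}

As was observed in \cite{EPR}, Theorem \ref{t atomic} contains the result of J. Zhu and C. Xiong \cite{ZX} that bilocal derivations on $B(H)$ are derivations.

\end{document}
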